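\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Nonlinear biseparating maps on Banach function algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a large class of Banach algebras of continuous functions can be recovered from the disjointness relation alone. The class consists of the separable regular algebras of finite order with a weak Fatou property, on compact metric spaces without isolated points. It contains Sobolev algebras on closed manifolds and Fourier algebras of infinite compact metrizable groups. Every biseparating map between spaces of vector-valued functions over two such algebras induces an isomorphism of the algebras. No linearity, continuity or monotonicity is assumed. The range spaces must be homeomorphic, and even linearly isomorphic if there are enough point derivations. On the way we prove that every nonlinear local operator on such an algebra is a superposition operator near each point of a dense open set. The hypothesis of finite order cannot be dropped: there is a linear biseparating map between two nonisomorphic algebras on $[0,1]$ that satisfy all the other hypotheses.
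\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An algebra of continuous functions usually carries more information than the topology of its domain. A Lipschitz algebra encodes a metric, a Sobolev algebra encodes two exponents, and the Fourier algebra of a torus encodes the group law. One would like to know how little structure on the set of functions is enough to recover this information. For $C(X)$, the ring structure suffices by the theorem of Gelfand and Kolmogorov \cite{GK}, and the lattice structure suffices by that of Kaplansky \cite{K}. Both structures determine which functions are disjoint, and this observation led to the theory of linear separating and biseparating maps \cite{J,ABN}. Font \cite{F} studied linear separating bijections between regular Banach function algebras that satisfy Ditkin's condition; see also \cite{ANN}. Araujo \cite{A} showed that a linear biseparating map between spaces of vector-valued differentiable functions determines the differentiable structure and the range space. Nonlinear maps that preserve order or products were investigated in \cite{CC,LT}, and \cite{LT2} is a survey.

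Feng and Leung \cite{FL} discarded all of the linear, multiplicative and order structure. Write $f\perp_h g$ if there is no point at which both $f$ and $g$ differ from $h$. They call a bijection $T$ between spaces of functions {\em biseparating} if
\[ f\perp_h g\iff Tf\perp_{Th}Tg\quad\text{for all } f,g,h. \]
They described these maps on spaces of continuous, uniformly continuous and Lipschitz functions, and singled out differentiable functions as a harder case. Their analysis starts from a formula $Tf(\vp(x))=\Phi(x,f(x))$, where $\vp$ is a homeomorphism, and then treats each class of functions by its own method. For other algebras the formula itself can fail.

\bigskip

\noindent{\bf Example}. Let $\eta_1,\eta_2\in C^\infty(\R)$, where $\eta_1=0$ on $(-\infty,1]$, $\eta_1=1$ on $[2,\infty)$, and $\eta_2$ has compact support and equals $1$ near $0$. For $f\in C^2[-1,1]$ and $x\neq0$, put
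\[ Sf(x)=\eta_1\Bigl(\frac{f(x)}{x|x|^{1/2}}\Bigr)\,\eta_2\Bigl(\frac{f(x)}{|x|^{1/2}}\Bigr). \]
This function is constant on a punctured neighborhood of $0$. The constant is $1$ if $f(0)=0<f'(0)$, and $0$ otherwise. So $Sf$ extends to a $C^2$ function, and $T(f,g)=(f,g+Sf)$ is a biseparating map of $C^2([-1,1],\R^2)$ onto itself. The value of $T(f,g)$ at $0$ depends, discontinuously, on $f'(0)$.

\bigskip

In this paper we ask whether, in spite of such singularities, disjointness determines the algebra. We work with {\em admissible} algebras: separable regular Banach function algebras, on compact metric spaces without isolated points, whose norms have a weak lower semicontinuity property. Such an algebra $A$ has {\em finite order} if there is a $K$ so that $(a-a(x))^K$ is a limit of functions vanishing near $x$, for every $a\in A$ and every point $x$. Ditkin's condition gives this with $K=1$. It also holds whenever the smooth functions on a closed manifold are dense in $A$. The answer is affirmative for algebras of finite order, and negative in general.

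The paper proceeds as follows. In \S\ref{s2} we collect the definitions and prove that an arbitrary local operator has enough regularity to be averaged over finite dimensional subspaces. The resulting linear maps are studied in \S\ref{s3}. They show that two algebras of finite order related by a biseparating map coincide on a dense open set.

\S\ref{s4} contains a structure theorem for nonlinear local operators. On an algebra of finite order, every such operator is a superposition operator with a continuous generator near each point of a dense open set of functions (Theorem \ref{t:local}). The example shows that this set need not be the whole space. The result may be viewed as a nonlinear relative of the theorems of Peetre \cite{P} and Singer and Wermer \cite{SW}. The nonlinear Peetre theorem for smooth functions \cite{Sl,NS} assumes regular dependence on parameters, and we assume nothing of the kind. Representations of local operators on particular spaces can be found in \cite{AZ,LMM,MW}.

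The main theorems are in \S\ref{s5}. Let $A$ and $B$ be admissible algebras of finite order, and let $T:A(X,E)\to B(Y,F)$ be a biseparating map between spaces of Banach space valued functions over them. Then composition with $\vp$ is an algebra isomorphism from $B$ onto $A$ (Theorem \ref{t:main}). Moreover, $E$ and $F$ are homeomorphic, and they are linearly isomorphic if $A$ has nonzero bounded point derivations at uncountably many points (Theorem \ref{t:range}). Most of the work goes into the points outside the dense open set found in \S\ref{s3}. These cannot be neglected, since an exotic sphere is diffeomorphic to the standard one off a single point.

In \S\ref{s6} the theorems are applied to Sobolev algebras and Fourier algebras. Disjointness determines both exponents of $H^{s,p}$, and the homeomorphism induced by a biseparating map of the Fourier algebra of a torus is affine. Finally, \S\ref{s7} shows that the hypothesis of finite order is needed even for linear maps. We construct two admissible algebras on $[0,1]$ that are not isomorphic, together with a continuous linear biseparating map between them (Theorem \ref{t:counter}).

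Several of the tools are classical. Gliding humps were used for local operators and homomorphisms in \cite{P,BC}. The category argument in Lemma \ref{l:hump} comes from the theory of subseries convergence, as in \cite{Kal}. Smoothing an unknown function by convolution is familiar from work on operating functions \cite{dLK}. The Hankel matrices in \S\ref{s3} are those of Prony's method, and the path lifting in \S\ref{s5} follows the global inversion arguments of Hadamard and John \cite{Jo}. The device of adding up many small increments appears in \cite[\S8]{FL}.

Separability is used in an essential way, so the Lipschitz spaces of \cite{FL} are not among our examples. We do not treat noncompact domains, and we do not know whether the weak Fatou property can be omitted.

\section{Generalities}\label{s2}

Throughout, $X$ and $Y$ are nonempty compact metric spaces without isolated points. In particular, countable subsets have dense complements. Scalars are real, $E$ and $F$ are nonzero Banach spaces with norms $|\cdot|$, and vectors are identified with constant functions. Balls are open.

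A {\em regular Banach function algebra} on $X$ is a subalgebra $A$ of $C(X)$ that contains $1$, separates points from closed sets, contains $1/a$ whenever $a\in A$ has no zeros, and is complete under a submultiplicative norm with $\|1\|=1$. Its characters are the point evaluations, and $\|a\|_\infty\le\|a\|$. A Banach space $V$ of functions on $X$ has the {\em weak Fatou property} if there is a constant $C$ so that $\|f\|\le C\sup_n\|f_n\|$ whenever $f,f_n\in V$ and $f_n\to f$ pointwise outside a countable set.

\begin{Def}\label{d:adm}
A regular Banach function algebra $A$ is {\em admissible} if it is separable and has the weak Fatou property. An {\em admissible space} $A(X,E)$ over $A$ is a separable Banach space of continuous functions $X\to E$, with the weak Fatou property, so that
\begin{enumerate}
\item it contains each $u\in E$, and $\|u\|=|u|$;
\item it is an $A$-module, $\|af\|\le\|a\|\|f\|$, and $A\otimes E$ is dense in it;
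\item $\ell\circ f\in A$ and $\|\ell\circ f\|\le\|\ell\|\|f\|$ for all $\ell\in E^*$.
\end{enumerate}
\end{Def}

If $A$ is admissible and $E$ is separable, the completion of $A\otimes E$ under $\|f\|=\sup_{\|\ell\|\le1}\|\ell\circ f\|$ is an admissible space. Taking $E=\R$ gives $A$, and taking $E=\R^2$ gives the complexification of $A$.

For a space $V$ of functions and an open set $U$, let $V_U$ consist of the members of $V$ whose closed support lies in $U$. Suppose that $C\subseteq U$ is compact. Then some $\theta\in A_U$ equals $1$ near $C$. Indeed, the ideals of functions vanishing on two disjoint closed sets have no common zero, so their sum contains a strictly positive function and hence contains $1$. It follows that $A$ has partitions of unity. Say that a function is {\em locally in $A$} at $x$ if it agrees near $x$ with a member of $A$. A function that is locally in $A$ at every point belongs to $A$. If $a\in A$ and $a(x)\ne0$, then $1/a$ is locally in $A$ at $x$, since it agrees there with $a/(a^2+(1-\theta)^2)$ for a suitable $\theta$.

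These cutoff functions show that an admissible space is a standard space of uniformly continuous functions in the sense of \cite[\S4]{FL}. So we have the following.

\begin{prop}\cite[Theorem 4.5]{FL}\label{p:FL}
Let $T:A(X,E)\to B(Y,F)$ be a biseparating map between admissible spaces. There is a homeomorphism $\vp:X\to Y$ so that for all $f,g\in A(X,E)$ and all open $U\subseteq X$, $f=g$ on $U$ if and only if $Tf=Tg$ on $\vp(U)$.
\end{prop}

Conversely, a bijection with this property is biseparating. For if $f\perp_hg$, then $g=h$ on the open set $\{f\ne h\}$ and $f=h$ off its closure, so $Tf\perp_{Th}Tg$ by continuity.

We may therefore identify $Y$ with $X$ by means of $\vp$. Until the end of \S\ref{s5}, $A$ and $B$ are admissible algebras on $X$, and $V=A(X,E)$ and $W=B(X,F)$ are admissible spaces over them. Let $O\subseteq V$ be open. A map $S:O\to W$ is {\em local} if $Sf=Sg$ on every open set on which $f=g$. It is {\em bounded} if its range is bounded in $W$. Note that for a local map,
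\[ \supp\,(S(f+k)-Sf)\subseteq\supp k. \]
A sequence $(U_n)$ of nonempty open sets {\em shrinks to} $x_0$ if the sets are pairwise disjoint, none contains $x_0$, and every neighborhood of $x_0$ contains all but finitely many of them.

\begin{lem}\label{l:hump}
Let $S:O\to W$ be local, let $f\in O$, and let $(U_n)$ shrink to $x_0$. If $k_n\in V_{U_n}$ and $\|k_n\|\to0$, then $\|S(f+k_n)-Sf\|\to0$.
\end{lem}

\begin{proof}
By passing to subsequences, we may assume that $\sum\|k_n\|$ is smaller than the distance from $f$ to the complement of $O$. For $I\subseteq\N$, let $G(I)=S(f+\sum_{n\in I}k_n)$. If $x\ne x_0$, then a neighborhood of $x$ meets only finitely many $U_n$, so $G(I)(x)$ is a continuous function of $I\in2^\N$. Evaluation on a countable dense subset of $X\setminus\{x_0\}$ is a continuous injection of $W$ into $F^\N$. By the Lusin--Souslin theorem \cite[15.1]{Ke}, $G:2^\N\to W$ is therefore Borel. Hence its restriction to some dense $G_\delta$ set is continuous \cite[8.38]{Ke}. Choose $I$ so that $I$ and all the sets $I\triangle\{n\}$ lie in this $G_\delta$ set. Then $\|G(I\triangle\{n\})-G(I)\|\to0$. Comparing values on $U_n$ and off $\supp k_n$, we find that
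\[ G(I\triangle\{n\})-G(I)=\pm(S(f+k_n)-Sf). \qedhere \]
\end{proof}

\begin{lem}\label{l:count}
Let $S:O\to W$ be local and let $f\in O$. The set $\Sigma_S(f)$ of points $x$ at which the following statement fails is countable.

For every $\ep>0$ there are a neighborhood $U$ of $x$ and $\delta>0$ so that, whenever $\|h\|<\delta$, the function $S(f+h)-Sf$ agrees on $U$ with a member of $W$ of norm at most $\ep$.
\end{lem}

\begin{proof}
Suppose that for one value of $\ep$ the statement fails at infinitely many points. Choose such points $x_n$ with neighborhoods $U_n$ that shrink to some $x_0$. Take $\theta_n\in A_{U_n}$ equal to $1$ on a neighborhood $U_n'$ of $x_n$. There is an $h_n$ with $\|\theta_n\|\|h_n\|<1/n$ so that $S(f+h_n)-Sf$ does not agree on $U_n'$ with any function of norm at most $\ep$. But it agrees there with $S(f+\theta_nh_n)-Sf$, whose norm tends to $0$ by Lemma \ref{l:hump}.
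\end{proof}

In particular, $g\mapsto Sg(x)$ is continuous at $f$ if $x\notin\Sigma_S(f)$.

\begin{prop}\label{p:ball}
A local map $S:O\to W$ is Borel. Every nonempty open subset of $O$ contains a ball on which $S$ is bounded.
\end{prop}

\begin{proof}
If $f_n\to f$ in $O$, then $Sf_n\to Sf$ pointwise outside a countable set. So $S$ has closed graph, and it is Borel by \cite[14.12]{Ke}. By the Baire Category Theorem, one of the sets $\{f:\|Sf\|\le n\}$ is dense in some ball inside the given open set. The weak Fatou property shows that $S$ is bounded on that ball.
\end{proof}

Let $S:O\to W$ be bounded and local, let $H$ be a finite dimensional subspace of $V$, and let $\chi\in C_c^\infty(H\cap O)$. The Bochner integral
\[ L(h)=-\int_HS(w)\,\partial_h\chi(w)\,dw,\qquad h\in H, \]
defines a linear map $L:H\to W$. We call such a map a {\em linearization} of $S$ on $H$. The vector $L(h)(x)$ is the distributional derivative of $w\mapsto Sw(x)$ in the direction $h$, tested against $\chi$. Consequently, if $O$ is convex and $L(h)(x)=0$ for all linearizations on $H$, then
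\begin{equation}\label{e:ae}
S(w+h)(x)=Sw(x)\quad\text{for almost all $w\in H$ with $w,w+h\in O$.}
\end{equation}

Let $N_x(V)$ be the closure of the set of functions in $V$ that vanish near $x$. Thus $h\in N_x(V)$ if and only if $h$ agrees near $x$ with functions of arbitrarily small norm. The set $N_x(A)$ is a closed ideal whose members vanish at $x$.

\begin{lem}\label{l:flat}
Let $L$ be a linearization on $H$. For all but countably many $x$, $L$ maps $H\cap N_x(V)$ into $N_x(W)$.
\end{lem}

\begin{proof}
The formula $S_\chi f=\int_HS(f+w)\chi(w)\,dw$ defines a local map on a ball about $0$. For $h\in H$, $L(h)$ is the limit in norm of $(S_\chi(th)-S_\chi0)/t$ as $t\to0$. Let $x\notin\Sigma_{S_\chi}(0)$ and $h\in H\cap N_x(V)$. Since $th$ agrees near $x$ with functions of arbitrarily small norm, so does $S_\chi(th)-S_\chi0$. Hence the difference quotients, and their limit, lie in $N_x(W)$.
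\end{proof}

\section{Algebras of finite order}\label{s3}

\begin{Def}
The algebra $A$ has {\em finite order} if there is a $K\in\N$ so that $(a-a(x))^K\in N_x(A)$ for all $a\in A$ and all $x\in X$.
\end{Def}

From now until the end of \S\ref{s5}, assume that $A$ and $B$ have finite order, and fix a $K$ that serves for both. If $a$ is locally in $A$ at $x$, let $\nu_A(a,x)$ be the least $m$ so that $(a-a(x))^m$ agrees near $x$ with a member of $N_x(A)$.

\begin{lem}\label{l:hankel}
Let $S:O\to B$ be bounded and local, $a\in A$ and $v\in E$. Let $L$ be a linearization of $S$ on a subspace that contains $a^jv$, $0\le j\le2K$. Suppose that $L(v)$ and $L(av)$ do not both vanish identically on an open set $U$. Then there are an integer $r\ge0$ and a nonempty open set $U'\subseteq U$ so that
\begin{enumerate}
\item $a$ is locally in $B$ at every point of $U'$;
\item $\nu_B(a,x)\le\nu_A(a,x)-r$ for all but countably many $x\in U'$;
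\item if $r=0$, then $L(av)=aL(v)$ on $U$.
\end{enumerate}
\end{lem}

\begin{proof}
For a polynomial $p(t)$ of degree at most $2K$, write $[p]=L(p(a)v)\in B$. For $j\le2K$, set
\begin{equation}\label{e:cj}
c_j(x)=\frac1{j!}\,[(t-a(x))^j](x)=\frac1{j!}\sum_{i=0}^j\binom ji(-a(x))^{j-i}\,[t^i](x).
\end{equation}
These functions are continuous, and Taylor's formula gives
\begin{equation}\label{e:taylor}
[p]=\sum_jc_j\,p^{(j)}(a).
\end{equation}
If $j\ge K$, then $c_j$ vanishes outside a countable set by Lemma \ref{l:flat}, and hence everywhere. Let $r<K$ be the largest index for which $c_r$ is not identically zero on $U$, and let $U'=\{x\in U:c_r(x)\ne0\}$. Statement (3) follows from \eqref{e:taylor}.

Let $x\in U'$. Consider the bilinear form $(p,q)\mapsto[pq](x)$ on polynomials of degree at most $r$. In the basis $(t-a(x))^i$, its matrix has entries $(i+j)!\,c_{i+j}(x)$. These vanish for $i+j>r$ and are nonzero for $i+j=r$. So the form is nondegenerate, and the matrix $([t^{i+j}](x))_{i,j=0}^r$ is invertible. Write $(t-a(x))^{r+1}=t^{r+1}+\sum_{i\le r}\gamma_i(x)t^i$. Since $[t^j(t-a(x))^{r+1}](x)=0$ for $0\le j\le r$,
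\[ \sum_{i=0}^r\gamma_i(x)\,[t^{i+j}](x)=-[t^{r+1+j}](x),\qquad0\le j\le r. \]
By Cramer's rule, $\gamma_r=-(r+1)a$ is on $U'$ a quotient of members of $B$ with nonvanishing denominator. This proves (1). By \eqref{e:cj}, each $c_j$ is also locally in $B$ on $U'$.

Now let $x\in U'$ lie outside the exceptional set of Lemma \ref{l:flat}. Put $b=a-a(x)$ and $m=\nu_A(a,x)$. Since $L(b^rv)(x)=r!\,c_r(x)\ne0$, we have $b^r\notin N_x(A)$, and so $m>r$. By \eqref{e:taylor},
\[ L(b^mv)=b^{m-r}\sum_{j=0}^r\frac{m!}{(m-j)!}\,c_j\,b^{r-j}\quad\text{on }U. \]
The left side belongs to $N_x(B)$. The sum on the right is locally in $B$ at $x$ and is nonzero there. Dividing by it proves (2).
\end{proof}

Let $\Omega$ be the union of all open sets $U$ for which $A_U=B_U$. If $C$ is a compact subset of such a set $U$, the closed graph theorem shows that the norms of $A$ and $B$ are equivalent on the functions supported in $C$. Multiplying by a cutoff function, we deduce that
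\begin{equation}\label{e:nu}
\nu_A(a,x)=\nu_B(a,x)\quad\text{for all $a\in A$ and $x\in\Omega$.}
\end{equation}

\begin{prop}\label{p:dense}
If there is a bijection $T:V\to W$ so that $T$ and $T^{-1}$ are local, then $\Omega$ is dense in $X$.
\end{prop}

\begin{proof}
Let $U$ be a nonempty open set, let $O$ be a ball on which $T$ is bounded, and fix $0\neq v\in E$. Given $a\in A$, let $H$ be spanned by the center of $O$ and the functions $a^jv$, $0\le j\le2K$. Suppose that $L(v)=0$ on $U$ for every linearization $L$ of $T|_O$ on $H$. Apply \eqref{e:ae} with $h=tv$, for a small $t\ne0$, at a countable dense set of points of $U$. We obtain $w$ so that $T(w+tv)=Tw$ on $U$. This is impossible since $T^{-1}$ is local. So Lemma \ref{l:hankel} applies to $\ell\circ T|_O$ for some $\ell\in F^*$. Therefore $a$ is locally in $B$ on a nonempty open subset of $U$.

Choose a sequence $\theta_i\in B_U$, each equal to $1$ on a nonempty open set $U_i$, so that every nonempty open subset of $U$ contains the support of some $\theta_i$. We have shown that $A$ is the union of the subspaces $A_i=\{a\in A:\theta_ia\in B\}$. One of them is not meager. It is the projection of the closed subspace $\{(a,b):\theta_ia=b\}$ of $A\times B$, so it equals $A$ by the open mapping theorem. Thus every member of $A$ is locally in $B$ on $U_i$. Repeating the argument with $T^{-1}$ and $U_i$ gives a nonempty open set $U''\subseteq U_i$ with $A_{U''}=B_{U''}$.
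\end{proof}

\begin{prop}\label{p:zero}
Suppose that $\Omega$ is dense. Let $S:O\to W$ be bounded and local, $a\in A$ and $v\in E$. If $L$ is a linearization of $S$ on a subspace containing $a^jv$, $0\le j\le2K$, then $L(av)=aL(v)$.
\end{prop}

\begin{proof}
After composing with a functional, we may assume that $W=B$. There is nothing to prove if both $L(v)$ and $L(av)$ vanish on $\Omega$. Otherwise, apply Lemma \ref{l:hankel} with $U=\Omega$. By \eqref{e:nu}, $r=0$. So the identity holds on $\Omega$, and hence on $X$.
\end{proof}

\section{Pointwise representation}\label{s4}

In this section, assume that $\Omega$ is dense, that $O$ is open and convex, and that $S:O\to W$ is local with $\|Sf\|\le M$ for all $f\in O$.

\begin{lem}\label{l:transfer}
Suppose that $f,g\in O$, $f(x)=g(x)$ and $x\notin\Sigma_S(g)$. For any open neighborhood $U$ of $x$, there are $h_j\in V_U$ so that $\|h_j\|\to0$ and $S(f+h_j)(x)\to Sg(x)$.
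\end{lem}

\begin{proof}
Let $\ep>0$ be small. Since $A\otimes E$ is dense, there is a finite sum $k=\sum a_iv_i$ with $a_i(x)=0$ for all $i$ and $\|g+k-f\|<\ep$. Let $H$ be spanned by $g$ and the functions $a_i^jv_i$, $0\le j\le2K$. By Proposition \ref{p:zero}, $L(k)(x)=0$ for every linearization $L$ on $H$. By \eqref{e:ae}, there are points $w$ arbitrarily close to $g$ with $S(w+k)(x)=Sw(x)$. Since $x\notin\Sigma_S(g)$, we may choose $w$ so that $h=w+k-f$ satisfies $\|h\|<2\ep$ and $|S(f+h)(x)-Sg(x)|<\ep$. Finally, multiply $h$ by a fixed $\theta\in A_U$ that equals $1$ near $x$.
\end{proof}

Suppose that $(U_n)$ shrinks to $x_0$ and that $x_n\in U_n$. Define
\begin{align*}
\al_n&=\sup\{|a(x_n)|:a\in A_{U_n},\ \|a\|\le1\},\\
\beta_n&=\sup\{|b(x_n)|:b\in B_{U_n},\ \|b\|\le1\}.
\end{align*}
Both numbers lie in $(0,1]$. By Definition \ref{d:adm}(3), $|k(x_n)|\le\al_n\|k\|$ for $k\in V_{U_n}$, and $|h(x_n)|\le\beta_n\|h\|$ for $h\in W_{U_n}$. Choose $p_n\in A_{U_n}$ and $q_n\in B_{U_n}$ with
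\[ p_n(x_n)=q_n(x_n)=1,\qquad\|p_n\|\le2/\al_n,\qquad\|q_n\|\le2/\beta_n. \]
Call $x_0$ {\em balanced} if the ratios $\beta_n/\al_n$ and $\al_n/\beta_n$ are bounded for every such choice of $(U_n)$ and $(x_n)$ with $U_n\subseteq\Omega$. Every point of $\Omega$ is balanced, by the equivalence of norms noted before \eqref{e:nu}.

\begin{prop}\label{p:point}
Let $x_0$ be balanced. If $f,f_n\in O$, $z_n\to x_0$ and $f_n(z_n)\to f(x_0)$, then $Sf_n(z_n)\to Sf(x_0)$. In particular, for $f\in O$, $Sf(x_0)$ is a continuous function of $f(x_0)$ alone.
\end{prop}

\begin{proof}
Let $Q$ be a countable dense subset of $E$ containing $0$. Since $f_n$ and $Sf_n$ are continuous, we may replace the $z_n$ by nearby distinct points $x_n\in\Omega\setminus\{x_0\}$ that lie outside $\Sigma_S(f_n)$ and outside $\Sigma_S(f+u)$ for all $u\in Q$ with $f+u\in O$. Choose neighborhoods $U_n\subseteq\Omega$ of $x_n$ that shrink to $x_0$.

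Suppose that $O$ contains the ball of radius $\tau$ about $g$, that $g'\in O$, that $x_n\notin\Sigma_S(g')$, and that $|g'(x_n)-g(x_n)|<\tau\al_n/2$. The function $k=(g'(x_n)-g(x_n))p_n$ has norm less than $\tau$, and $g+k$ agrees with $g'$ at $x_n$. So Lemma \ref{l:transfer} gives
\begin{equation}\label{e:step}
|Sg'(x_n)-Sg(x_n)|\le\beta_n\sup\{\|S(g+k)-Sg\|:k\in V_{U_n},\ \|k\|<\tau\}.
\end{equation}

Put $y_n=f_n(x_n)-f(x_n)$, so that $y_n\to0$. It suffices to show that $Sf_n(x_n)-Sf(x_n)\to0$. By passing to subsequences, we need only consider two cases.

\medskip
\noindent\underline{Case 1}. $|y_n|/\al_n\to0$.

Use \eqref{e:step} with $g=f$, $g'=f_n$ and $\tau=3|y_n|/\al_n+1/n$. The right side tends to $0$ by Lemma \ref{l:hump}.

\medskip
\noindent\underline{Case 2}. $|y_n|\ge c\al_n$ for some $c>0$.

Then $\al_n\to0$. Fix $\tau$ so that $O$ contains the ball of radius $2\tau$ about $f$. For large $n$, choose $0=u_0,u_1,\dots,u_{m-1}\in Q$ and $u_m=y_n$ so that $|u_i|<\tau$, $|u_{i+1}-u_i|<\tau\al_n/2$ and $m\le4|y_n|/(\tau\al_n)+1$. Apply \eqref{e:step} to consecutive terms of the list $f,f+u_1,\dots,f+u_{m-1},f_n$. This yields
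\[ |Sf_n(x_n)-Sf(x_n)|\le2M\beta_n\Bigl(\frac{4|y_n|}{\tau\al_n}+1\Bigr), \]
which tends to $0$ because $\beta_n/\al_n$ is bounded.
\end{proof}

If $A=B$, every point is balanced. Propositions \ref{p:ball} and \ref{p:point} therefore give the following theorem.

\begin{thm}\label{t:local}
Let $A$ be an admissible algebra of finite order, and let $S:A(X,E)\to A(X,F)$ be any local map between admissible spaces over $A$. Every nonempty open subset of $A(X,E)$ contains a ball on which $S$ is bounded. On any such ball, with center $f_0$ and radius $\rho$,
\[ Sf(x)=\Phi(x,f(x))\quad\text{for all }x\in X, \]
where $\Phi$ is continuous on $\{(x,u)\in X\times E:|u-f_0(x)|<\rho\}$.
\end{thm}

\section{Biseparating maps}\label{s5}

Let $T:V\to W$ be a bijection so that $T$ and $T^{-1}$ are local. By Proposition \ref{p:dense}, $\Omega$ is dense. Take any ball on which $T$ is bounded. Replacing $T$ by $T(f_0+\cdot)$, we may assume that $\|Tf\|\le M$ on $O=\{f:\|f\|<\rho\}$. For $u\in E$ with $|u|<\rho$, put $\Phi(x,u)=(Tu)(x)$.

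\subsection{$\vp$ induces an algebra isomorphism}

Fix a point $x_0\in X$, sets $U_n\subseteq\Omega$ that shrink to $x_0$, and points $x_n\in U_n$. Retain the notation $\al_n,\beta_n,p_n,q_n$, and write $\Phi_n=\Phi(x_n,\cdot)$. Then $\Phi_n\to\Phi(x_0,\cdot)$ pointwise. We must show that the limit does not collapse to a constant.

Since $x_n\in\Omega$, Proposition \ref{p:point} shows that $\Phi_n$ is continuous and that
\begin{equation}\label{e:Phin}
Tf(x_n)=\Phi_n(f(x_n))\quad\text{for all }f\in O.
\end{equation}
Suppose that $|u|,|u'|\le\rho/2$ and $|u'-u|<\rho\al_n/4$. Taking $f=u+(u'-u)p_n$ in \eqref{e:Phin} gives $|\Phi_n(u')-\Phi_n(u)|\le2M\beta_n$. By subdividing a segment, we obtain
\begin{equation}\label{e:upper}
|\Phi_n(u')-\Phi_n(u)|\le2M\beta_n\Bigl(\frac{4|u'-u|}{\rho\al_n}+1\Bigr)\quad\text{whenever }|u|,|u'|\le\rho/2.
\end{equation}
We cannot expect $T^{-1}$ to be bounded near $T(O)$. The next lemma is a substitute.

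\begin{lem}\label{l:inverse}
There are a ball $\Delta\subseteq\{u\in E:|u|<\rho/4\}$, a dense subset $Q$ of $\Delta$, numbers $\eta>0$ and $0<\delta\le\rho/2$, and $n_0\in\N$ with the following property. For $u\in Q$ and $n\ge n_0$, the formula
\[ \Psi_{n,u}(y)=T^{-1}\bigl(Tu+(y-\Phi_n(u))q_n\bigr)(x_n),\qquad|y-\Phi_n(u)|<\eta\beta_n/2, \]
defines a continuous map, and
\begin{enumerate}
\item $|\Psi_{n,u}(y)-u|\le\rho\al_n/4$ and $\Phi_n(\Psi_{n,u}(y))=y$;
\item if $|u'-u|<\delta\al_n/2$, then $|\Phi_n(u')-\Phi_n(u)|<\eta\beta_n/4$ and $\Psi_{n,u}(\Phi_n(u'))=u'$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{l:hump} to $T^{-1}$ at $Tu$, and then to $T$ at $u$. For each $u$, we find rational numbers $\eta>0$ and $0<\delta\le\rho/2$, and an integer $n_0$, so that for $n\ge n_0$,
\begin{align}
\|T^{-1}(Tu+g)-u\|&\le\rho/4&&\text{if $g\in W_{U_n}$ and $\|g\|<\eta$},\label{e:i}\\
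\|T(u+k)-Tu\|&<\eta/4&&\text{if $k\in V_{U_n}$ and $\|k\|<\delta$}.\label{e:ii}
\end{align}
By the Baire Category Theorem, one triple $(\eta,\delta,n_0)$ serves for all $u$ in a dense subset $Q$ of some ball $\Delta$. Fix $u\in Q$ and $n\ge n_0$.

For $\theta\in B_{U_n}$, the map $h\mapsto T^{-1}(Tu+\theta h)$ is local. By \eqref{e:i}, it is bounded on the open convex set $\{h\in W:\|\theta h\|<\eta\}$. Apply Proposition \ref{p:point} to this map at $x_n$, with the roles of $A$ and $B$ reversed. The function $\theta$ may be taken equal to $1$ on any given compact subset of $U_n$. It follows that $\Psi_{n,u}$ is continuous, and that
\begin{equation}\label{e:invpoint}
T^{-1}(Tu+g)(x_n)=T^{-1}(Tu+g')(x_n)
\end{equation}
whenever $g,g'\in W_{U_n}$ have norms less than $\eta$ and agree at $x_n$.

Let $g=(y-\Phi_n(u))q_n$, with $y$ in the domain of $\Psi_{n,u}$. By \eqref{e:i}, $T^{-1}(Tu+g)=u+k$, where $k\in V_{U_n}$ and $\|k\|\le\rho/4$. So $u+k\in O$, and (1) follows from \eqref{e:Phin}.

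For (2), let $k=(u'-u)p_n$ and $g'=T(u+k)-Tu$. Then $g'\in W_{U_n}$, and $\|g'\|<\eta/4$ by \eqref{e:ii}. Also $g'(x_n)=\Phi_n(u')-\Phi_n(u)$ by \eqref{e:Phin}. This gives the inequality. Now \eqref{e:invpoint}, with $g=g'(x_n)q_n$, gives $\Psi_{n,u}(\Phi_n(u'))=(u+k)(x_n)=u'$.
\end{proof}

Let $u_0$ and $r$ be the center and radius of $\Delta$. A {\em lift} of a path $c$ in $F$ is a path $\tilde c$ in $E$ with $\Phi_n\circ\tilde c=c$.

\begin{lem}\label{l:lift}
For $n\ge n_0$, $\Phi_n$ is a local homeomorphism on $\Delta$. Suppose that $m\in\N$ and $(m-1)\rho\al_n/2<r$. Then every line segment that starts at $\Phi_n(u_0)$ and has length at most $m\eta\beta_n/4$ has a lift that starts at $u_0$ and stays within distance $m\rho\al_n/2$ of $u_0$.
\end{lem}

\begin{proof}
Given $u'\in\Delta$, choose $u\in Q$ with $|u'-u|<\delta\al_n/2$. By Lemma \ref{l:inverse}, $\Phi_n$ and $\Psi_{n,u}$ are mutually inverse near $u'$ and $\Phi_n(u')$. A segment that starts at $\Phi_n(u')$ and has length at most $\eta\beta_n/4$ lies in the domain of $\Psi_{n,u}$. Its image under $\Psi_{n,u}$ is a lift that starts at $u'$ and stays within $\rho\al_n/4+\delta\al_n/2\le\rho\al_n/2$ of $u'$. Repeat this $m$ times. The condition on $m$ ensures that each piece starts in $\Delta$.
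\end{proof}

\begin{prop}\label{p:noncollapse}
Every point $x_0\in X$ is balanced, and $\Phi(x_0,\cdot)$ is not constant.
\end{prop}

\begin{proof}
Take $m=\lceil r/(\rho\al_n)\rceil$ in Lemma \ref{l:lift}. Since $|\Phi_n|\le M$, we get
\[ \frac{r\eta}{4\rho}\cdot\frac{\beta_n}{\al_n}\le\frac{m\eta\beta_n}4\le2M\qquad(n\geq n_0). \]
Thus $\beta_n/\al_n$ is bounded. The same argument applies to $T^{-1}$, on a ball where it is bounded, and shows that $\al_n/\beta_n$ is bounded. So $x_0$ is balanced. For the second assertion, pass to a subsequence so that one of the following cases holds.

\medskip
\noindent\underline{Case 1}. $\inf\al_n=c>0$.

Then $\inf\beta_n>0$ as well, so $(q_n)$ is bounded. Take $u\in Q$ and $u'$ with $0<|u'-u|<\delta c/2$. If $\Phi(x_0,u')=\Phi(x_0,u)$, then $g_n=(\Phi_n(u')-\Phi_n(u))q_n\to0$ in $W$. By Lemma \ref{l:inverse}(2) and Lemma \ref{l:hump},
\[ u'=T^{-1}(Tu+g_n)(x_n)\to u, \]
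a contradiction.

\medskip
\noindent\underline{Case 2}. $\al_n\to0$.

Take $m=\lfloor r/(\rho\al_n)\rfloor$ in Lemma \ref{l:lift}. Since $\al_n/\beta_n$ is bounded, there is a $d>0$ so that for all large $n$, each segment from $\Phi_n(u_0)$ to a point $y$ with $|y-\Phi_n(u_0)|<d$ has a lift in $\Delta$ starting at $u_0$. As $\Phi_n$ is a local homeomorphism on $\Delta$, this lift is unique, and its end point $\sigma_n(y)$ depends continuously on $y$. (Cover the lift by finitely many open sets on which $\Phi_n$ is a homeomorphism.) Using Lemma \ref{l:lift} with the smallest possible $m$ gives
\begin{equation}\label{e:lower}
|\sigma_n(y)-u_0|\le\frac{\rho\al_n}2\Bigl(\frac{4|y-\Phi_n(u_0)|}{\eta\beta_n}+1\Bigr).
\end{equation}
By \eqref{e:upper}, there is a ball $\Delta'\subseteq\Delta$ about $u_0$ so that $|\Phi_n(u)-\Phi_n(u_0)|<d$ for all $u\in\Delta'$ and all large $n$. On the connected set $\Delta'$, the identity and $\sigma_n\circ\Phi_n$ are two lifts of $\Phi_n$ that agree at $u_0$. So they coincide. Put $y=\Phi_n(u)$ in \eqref{e:lower} and let $n\to\infty$. We obtain a constant $C$ so that
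\[ |u-u_0|\le C\,|\Phi(x_0,u)-\Phi(x_0,u_0)|\quad\text{for all }u\in\Delta'. \qedhere \]
\end{proof}

We can now prove the main result. In its statement, $X$ and $Y$ are no longer identified.

\begin{thm}\label{t:main}
Let $A$ and $B$ be admissible algebras of finite order on $X$ and $Y$, and let $A(X,E)$ and $B(Y,F)$ be admissible spaces over them. Suppose that $T:A(X,E)\to B(Y,F)$ is a biseparating map, with associated homeomorphism $\vp:X\to Y$.
\begin{enumerate}
\item The map $b\mapsto b\circ\vp$ is an algebra isomorphism from $B$ onto $A$.
\item Every nonempty open subset of $A(X,E)$ contains a ball on which $T$ is bounded. On any such ball, with center $f_0$ and radius $\rho$,
\[ Tf(\vp(x))=\Phi(x,f(x))\quad\text{for all }x\in X, \]
where $\Phi$ is continuous on $\{(x,u):|u-f_0(x)|<\rho\}$.
\end{enumerate}
\end{thm}

\begin{proof}
We return to the normalizations above. Statement (2) follows from Propositions \ref{p:ball}, \ref{p:point} and \ref{p:noncollapse}.

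Let $a\in A$ and $x_0\in X$. By Proposition \ref{p:noncollapse}, there are vectors $u$ and $u+v$ of norm less than $\rho$, and $\ell\in F^*$, so that $\ell\Phi(x_0,u)\ne\ell\Phi(x_0,u+v)$. Let $H$ be spanned by $u$ and the functions $a^jv$, $0\le j\le2K$. The function $w\mapsto\ell\,Tw(x_0)=\ell\Phi(x_0,w(x_0))$ is continuous on the convex set $H\cap O$, and it is not constant in the direction $v$. So some linearization $L:H\to B$ of $\ell\circ T|_O$ satisfies $L(v)(x_0)\ne0$. By Proposition \ref{p:zero},
\[ a=L(av)/L(v)\quad\text{near }x_0. \]
Thus $a$ is locally in $B$ at every point, and $A\subseteq B$. By symmetry, $A=B$.
\end{proof}

\subsection{The range spaces}

We keep the identification of $X$ with $Y$. Now $A=B$, with equivalent norms, and $\Omega=X$. A bounded point derivation at $x$ is a functional $\lambda\in A^*$ with $\lambda(ab)=\lambda(a)b(x)+a(x)\lambda(b)$. It annihilates the functions that vanish near $x$. By Definition \ref{d:adm}, $\lambda\otimes\mathrm{id}$ extends to a bounded operator $W\to F$, which we also denote by $\lambda$.

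\begin{lem}\label{l:diff}
Let $S$ be a bounded local map from a ball $O$ about $0$ in $V$ into $W$, so that $Sf(x)=\Phi(x,f(x))$ on $O$. Suppose that there is a nonzero bounded point derivation $\lambda$ at $x$, and that $x\notin\Sigma_S(f)$ for all $f$ in a dense subset of $O$. Then on some ball about $0$, $\Phi(x,\cdot)$ is Lipschitz and is G\^ateaux differentiable at a comeager set of points.
\end{lem}

\begin{proof}
Let $P(f)=\lambda(Sf)$. This map is bounded, and it is continuous at $f$ whenever $x\notin\Sigma_S(f)$. So its points of continuity form a dense $G_\delta$ set. Choose $b\in A$ with $b(x)=0$ and $\lambda(b)=1$. Let $O'$ be the ball about $0$ of half the radius of $O$, and let $v\in E$ satisfy $bv\in O'$.

Let $H$ be any finite dimensional subspace containing $b^jv$, $0\le j\le2K$. For every linearization $L$ on $H$, Proposition \ref{p:zero} gives $\lambda(L(bv))=L(v)(x)$. In other words, $\partial_{bv}P=\partial_v\phi$ as distributions on $H\cap O$, where $\phi(w)=\Phi(x,w(x))$. The function $\phi$ is invariant under translation by multiples of $bv$. Integrating in this direction gives
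\begin{equation}\label{e:deriv}
\partial_v\phi(w)=P(w+bv)-P(w)\quad\text{as distributions on }H\cap O'.
\end{equation}
Since $\phi$ is continuous, $P$ is bounded and $H$ is arbitrary, $\Phi(x,\cdot)$ is Lipschitz on $\{f(x):f\in O'\}$. If $f\in O'$ and $P$ is continuous at both $f$ and $f+bv$, then \eqref{e:deriv} also shows that
\[ \frac{\Phi(x,u+tv)-\Phi(x,u)}t\to P(f+bv)-P(f)\quad\text{as $u\to f(x)$ and $t\to0$.} \]
For a comeager set of $f\in O'$, this holds for a countable dense set of the vectors $v$ under consideration. For such $f$, the Lipschitz condition shows that the limit exists for all $v\in E$. It is linear in $v$, since $u$ is allowed to vary in the limit. Finally, the continuous open map $f\mapsto f(x)$ carries a dense $G_\delta$ subset of $O'$ onto a comeager subset of its image.
\end{proof}

\begin{thm}\label{t:range}
Under the assumptions of Theorem \ref{t:main}, $E$ and $F$ are homeomorphic. If $A$ has nonzero bounded point derivations at uncountably many points, then $E$ and $F$ are isomorphic as Banach spaces.
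\end{thm}

\begin{proof}
Subtracting $T0$, we may assume that $T0=0$. Choose countable dense subsets of $O$ and of $W$, both containing $0$. Take a point $x$ that lies outside $\Sigma_T(f)$ and $\Sigma_{T^{-1}}(g)$ for all $f$ and $g$ in these sets. Under the second assumption, choose $x$ so that it also carries a nonzero bounded point derivation.

By Lemma \ref{l:count}, there is a $\theta\in A$, equal to $1$ near $x$, so that the local map $S'g=\theta\,T^{-1}g$ is bounded on a ball $O'$ about $0$ in $W$. By Proposition \ref{p:point}, $S'g(x)=\Psi(g(x))$ on $O'$, with $\Psi$ continuous. If $u\in E$ is small, then $Tu$ agrees near $x$ with a member of $O'$, since $x\notin\Sigma_T(0)$. Hence $\Psi(\Phi(x,u))=u$. If $y\in F$ is small, then $T^{-1}y$ agrees near $x$ with a member of $O$. Hence $\Phi(x,\Psi(y))=y$.

Thus $\Phi(x,\cdot)$ and $\Psi$ are mutually inverse homeomorphisms between neighborhoods of $0$. By local compactness and invariance of domain, $E$ and $F$ either have the same finite dimension or are both infinite dimensional. As they are separable, they are homeomorphic by Kadec's theorem \cite{Kad}.

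Under the second assumption, Lemma \ref{l:diff} applies to $T|_O$ and to $S'$. A homeomorphism preserves comeager sets. So there is a $u$ near $0$ such that $\Phi(x,\cdot)$ is G\^ateaux differentiable at $u$ and $\Psi$ is G\^ateaux differentiable at $\Phi(x,u)$. The chain rule holds for G\^ateaux derivatives of Lipschitz maps. Therefore the two derivatives are mutually inverse bounded operators.
\end{proof}

\noindent{\bf Remark}. Some condition is needed for the second assertion, since any homeomorphism of $E$ onto $F$ induces a biseparating map from $C(X,E)$ onto $C(X,F)$.

\begin{cor}\label{c:class}
Let $A$ and $B$ be admissible algebras of finite order. There is a biseparating map from $A(X,\R^m)$ onto $B(Y,\R^n)$ if and only if $m=n$ and the algebras $A$ and $B$ are isomorphic.
\end{cor}

\begin{proof}
Necessity follows from Theorems \ref{t:main} and \ref{t:range}. Conversely, an algebra isomorphism is composition with a homeomorphism, and we may apply it in each coordinate.
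\end{proof}

\section{Sobolev algebras and Fourier algebras}\label{s6}

In this section $M$ and $N$ denote closed smooth manifolds of positive dimension. Algebras are given equivalent submultiplicative norms with $\|1\|=1$ where necessary.

\begin{prop}\label{p:smooth}
Let $A$ be a Banach algebra of continuous functions on $M$ that contains $C^\infty(M)$ as a dense subalgebra. Then $A$ is a separable regular Banach function algebra of finite order. If $A$ is reflexive, it is admissible.
\end{prop}

\begin{proof}
By the closed graph theorem, there are $k$ and $C$ so that $\|a\|\le C\|a\|_{C^k}$ for smooth $a$. So $A$ is separable. A character of the complexification of $A$ restricts to a point evaluation on the smooth functions, and is therefore a point evaluation. Hence functions without zeros are invertible. If $a$ is smooth, then $(a-a(x))^{k+1}$ is a $C^k$ limit of smooth functions vanishing near $x$, so it lies in $N_x(A)$. By density, the same holds for every $a\in A$.

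Suppose that $A$ is reflexive, and that a bounded sequence converges to $a\in A$ outside a countable set. Every weak cluster point of the sequence equals $a$. This gives the weak Fatou property.
\end{proof}

For $1<p<\infty$ and $s>\dim M/p$, the Bessel potential space $H^{s,p}(M)$ is a Banach algebra \cite{St} to which Proposition \ref{p:smooth} applies.

\begin{cor}\label{c:sob}
Let $A=H^{s,p}(M)$ and $B=H^{t,q}(N)$, where $1<p,q<\infty$, $s>\dim M/p$ and $t>\dim N/q$. Suppose that there is a biseparating map between admissible spaces $A(M,E)$ and $B(N,F)$. Then $p=q$, $s=t$, and composition with $\vp$ maps $H^{s,p}(N)$ onto $H^{s,p}(M)$. If $s>1+\dim M/p$, then $\vp$ is a $C^1$ diffeomorphism and $E$ is isomorphic to $F$.
\end{cor}

\begin{proof}
By Theorem \ref{t:main}, composition with $\vp$ is an isomorphism of $B$ onto $A$ that preserves the supremum norm. As Banach spaces, $A$ and $B$ are isomorphic to $L^p[0,1]$ and $L^q[0,1]$. So $p=q$. The manifolds are homeomorphic and have a common dimension $n$. The $k$th entropy number of the inclusion $H^{s,p}(M)\to C(M)$ is comparable to $k^{-s/n}$; this follows by localization from \cite[Chapter 3]{ET}. Hence $s=t$.

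If $s>1+n/p$, then both algebras consist of $C^1$ functions. Composing coordinate functions with $\vp$ and $\vp^{-1}$ shows that these maps are $C^1$. Directional derivatives are bounded point derivations, so Theorem \ref{t:range} applies.
\end{proof}

Next, let $G$ be an infinite compact metrizable group, and let $A(G)$ be its complex Fourier algebra. By \cite{E}, $A(G)$ is regular and self-adjoint, its spectrum is $G$, and points are sets of spectral synthesis. So its real part is a separable regular Banach function algebra of finite order, with $K=1$. Bounded convergence outside a countable set implies convergence of all Fourier coefficients, and this gives the weak Fatou property. Up to equivalence of norms, $A(G)$ is thus an admissible space with $E=\R^2$.

\begin{cor}\label{c:fourier}
Let $G$ and $H$ be infinite compact metrizable groups. If $T:A(G)\to A(H)$ is a biseparating map, then composition with $\vp$ is an algebra isomorphism from $A(H)$ onto $A(G)$. If $G$ and $H$ are connected and abelian, then $\vp$ is a translate of a topological group isomorphism.
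\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{t:main}. In the abelian case, Cohen's theorem \cite[Chapter 4]{R} says that a map inducing a homomorphism of Fourier algebras is piecewise affine. On a connected group it is therefore affine.
\end{proof}

\section{Algebras of infinite order}\label{s7}

We finish by showing that Theorem \ref{t:main} fails without the assumption of finite order. The functions in the algebras below have formal Taylor series with respect to a single very rough function. A change of coordinates on these series removes all trace of that function.

\begin{thm}\label{t:counter}
There are admissible algebras $A_1$ and $A_2$ on $[0,1]$, both containing all Lipschitz functions, so that $A_1$ and $A_2$ are not isomorphic as algebras, but there is a continuous linear biseparating map from $A_1$ onto $A_2$.
\end{thm}

\begin{proof}
Let $R$ be the Banach algebra of formal power series $c=\sum c_js^j$ with $\|c\|=\sum|c_j|/j!<\infty$. Since $s$ is quasinilpotent, $c$ is invertible whenever $c_0\ne0$. Put $d_n=3^n$, and let $\pi_n$ be truncation to degrees less than $d_n$. We multiply in $\pi_nR$ modulo $s^{d_n}$. For $|h|\le1$, let $\tau_n(h):R\to R$ replace the part $P(s)$ of degree less than $d_{n+1}$ by $P(s-h)$, leaving the other terms unchanged. Then $\tau_m(h)$ commutes with $\pi_n$ for $m<n$, and
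\begin{gather}
\|\tau_n(h)-\tau_n(h')\|\le K_n|h-h'|,\label{e:tau}\\
\|\pi_n\tau_n(h)(cc')-\pi_n\tau_n(h)c\cdot\pi_n\tau_n(h)c'\|\le K_n|h|^{2d_n}\|c\|\|c'\|.\label{e:mult}
\end{gather}
For \eqref{e:mult}, note that the discrepancy comes from terms of degree at least $3d_n$. After the shift, these contribute to degrees below $d_n$ only with a factor $h^{2d_n}$. Here and below, $K_n\ge1$ depends only on $n$. It is fixed in advance, large enough for each of the finitely many estimates in which it occurs.

Choose $t_n>0$ decreasing so fast that, with $\ep_n=t_n^{d_n}$,
\[ \sum_nK_nt_n<\tfrac12,\qquad\sum_{m>n}K_mt_m=o(\ep_n). \]
Then choose increasing positive integers $M_n$ with $M_{n-1}/M_n=o(\ep_n)$. Let $g_n(x)=\sin^2(2\pi M_nx)$, and write $x\sim_ny$ if $|x-y|\le1/M_n$. Fix $\kappa\in\{1,2\}$ and put
\[ r_n=t_n^\kappa,\qquad\tau_{n,x}=\tau_n(r_ng_n(x)),\qquad\rho_{n,x}=\pi_n\tau_{n,x}. \]
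For a continuous function $f:[0,1]\to R$, with coefficients $f_j(x)$, let
\[ \omega_n(f)=\sup_{x\sim_ny}\|\rho_{n,x}f(x)-\rho_{n,y}f(y)\|. \]
Let $\cA_\kappa$ be the space of all such $f$ with $\omega_n(f)=o(\ep_n)$, normed by
\[ \|f\|=\sup_x\|f(x)\|+\sup_n\omega_n(f)/\ep_n. \]

\medskip
\noindent\underline{Step 1}. $\cA_\kappa$ is a separable Banach algebra.

It is complete, and it embeds in the direct sum of $C([0,1],R)$ and a $c_0$-sum of separable spaces. The operators $\rho_{n,x}$ are uniformly bounded. By \eqref{e:mult}, they are multiplicative up to an error $o(\ep_n)$. The Leibniz rule now shows that $\cA_\kappa$ is an algebra with continuous multiplication. If $f_0$ has no zeros, then $g=1/f$ is a continuous $R$-valued function, and for $x\sim_ny$,
\[ \rho_{n,x}g(x)-\rho_{n,y}g(y)=\rho_{n,x}g(x)\bigl(\rho_{n,y}f(y)-\rho_{n,x}f(x)\bigr)\rho_{n,y}g(y)+o(\ep_n). \]
So $1/f\in\cA_\kappa$. Real Lipschitz functions, regarded as series with only a constant term, belong to $\cA_\kappa$ because $1/M_n=o(\ep_n)$.

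\medskip
\noindent\underline{Step 2}. $f_0$ determines $f$.

Given $x$ and $n$, choose $y_i\sim_nx$ with $g_n(y_i)=i/d_n$, $0\le i<d_n$. Let $p=\rho_{n,x}f(x)$, a polynomial of degree less than $d_n$. Let $q$ be the part of $\tau_{n,y_i}f(y_i)$ of degree less than $d_{n+1}$. Then $q(r_ni/d_n)=f_0(y_i)$ and $\|\pi_nq-p\|\le\ep_n\|f\|$. At the point $r_ni/d_n$, the terms of $q$ of degree at least $d_n$ carry a factor $r_n^{d_n}\le\ep_n$. So $p(r_ni/d_n)$ differs from $f_0(y_i)$ by at most $\ep_n\|f\|$ times a constant depending only on $n$. By \eqref{e:tau}, the coefficients of $p$ differ from those of $f(x)$ by at most $r_n\|f\|$ times such a constant. Lagrange interpolation now gives numbers $\lambda_{nij}$, independent of $f$, so that
\begin{equation}\label{e:recover}
\Bigl|f_j(x)-r_n^{-j}\sum_i\lambda_{nij}f_0(y_i)\Bigr|\le K_nt_n\|f\|\quad\text{if }d_n>2j.
\end{equation}
Here we used $\ep_nr_n^{-j}\le t_n^{d_n-2j}\le t_n$. Since $K_nt_n\to0$, $f$ vanishes on every open set on which $f_0$ vanishes. Comparing constant terms in the definition of $\omega_n$ also gives
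\begin{equation}\label{e:modulus}
|f_0(x)-f_0(y)|\le K_nr_n\|f\|\quad\text{if }x\sim_ny.
\end{equation}

Let $A_\kappa=\{f_0:f\in\cA_\kappa\}$, with the norm transferred from $\cA_\kappa$. By Step 1, it is a separable regular Banach function algebra after an equivalent renorming. Suppose that a bounded sequence in $A_\kappa$ converges to a member of $A_\kappa$ outside a countable set. By \eqref{e:modulus}, it converges everywhere. By \eqref{e:recover}, all coefficients of the corresponding series converge pointwise. The norm of $\cA_\kappa$ is lower semicontinuous for this convergence. So $A_\kappa$ is admissible.

\medskip
\noindent\underline{Step 3}. There is a continuous linear biseparating map of $A_1$ onto $A_2$.

Let $\Theta^n_x=\tau_{1,x}\tau_{2,x}\cdots\tau_{n-1,x}$. By \eqref{e:tau}, these operators converge uniformly to an operator $\Theta_x$ that depends continuously on $x$. All of them lie within $e^{1/2}-1<1$ of the identity, so they have uniformly bounded inverses. Since $\Theta_x^n$ commutes with $\pi_n$, the choices of $t_n$ and $M_n$ give
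\[ \|\pi_n\Theta_x-\Theta^n_x\rho_{n,x}\|=o(\ep_n),\qquad\|\Theta_x^n-\Theta_y^n\|=o(\ep_n)\quad(x\sim_ny), \]
uniformly in $x$ and $y$. Hence, if $c(x)=\Theta_xf(x)$ and $x\sim_ny$,
\[ \pi_n(c(x)-c(y))=\Theta_x^n\bigl(\rho_{n,x}f(x)-\rho_{n,y}f(y)\bigr)+o(\ep_n)\sup_z\|f(z)\|. \]
It follows that $f\mapsto c$ is a Banach space isomorphism of $\cA_\kappa$ onto
\[ \Bigl\{c\in C([0,1],R):\sup_{x\sim_ny}\|\pi_n(c(x)-c(y))\|=o(\ep_n)\Bigr\}, \]
with its natural norm. This space does not depend on $\kappa$. By Step 2, $c$ vanishes on an open set if and only if $f_0$ does. Composing the isomorphism for $\kappa=1$ with the inverse of that for $\kappa=2$ gives a linear isomorphism $T:A_1\to A_2$ so that $T$ and $T^{-1}$ are local. It is therefore biseparating.

\medskip
\noindent\underline{Step 4}. $A_1$ and $A_2$ are not isomorphic as algebras.

Take $\kappa=1$, and let $a=\sum t_ng_n$ and $f(x)=a(x)+s$. Then $\rho_{n,x}f(x)=s+\sum_{m\ne n}t_mg_m(x)$, which varies by $o(\ep_n)$ on intervals of length $1/M_n$. So $a\in A_1$. Moreover, for large $n$, the values of $a$ at the two ends of each of the $4M_n$ intervals of monotonicity of $g_n$ differ by at least $t_n/2$.

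An algebra isomorphism of $A_1$ onto $A_2$ would be composition with a homeomorphism of $[0,1]$. So some $b\in A_2$ would have increments of size at least $t_n/2$ over $4M_n$ nonoverlapping intervals, for all large $n$. By \eqref{e:modulus} with $\kappa=2$, $b$ varies by at most $K_nt_n^2\|b\|=o(t_n)$ on any interval of length $1/M_n$. Each of the $4M_n$ intervals would thus be longer than $1/M_n$, which is impossible.
\end{proof}

\end{document}
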